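# A short proof of the resolvent degree bounds for the sporadic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Gonzáles, Sutherland and Wolfson bounded the resolvent degree of each sporadic simple group $G$ by the dimension of a variety $X_G$ cut out by invariants, and proved a versality property of $X_G$. We give a short direct proof of both statements. The main observation is that an equivariant point of small transcendence degree is a fixed point. Hence any nonempty invariant closed set of small degree bounds the resolvent degree of a simple group, with no need for irreducibility, generic freeness or versality. We also obtain the numerical bounds without assuming that $X_G$ has the expected dimension.

## 1. Introduction

### Definitions

Let $d\ge1$. A field $F\supset\mathbb C$ is **$d$-closed** if it contains the algebraic closure of every subfield $F_0$ with $\mathbb C\subset F_0\subset F$ and $\operatorname{trdeg}_{\mathbb C}F_0\le d$. Every field $K\supset\mathbb C$ has a smallest $d$-closed extension $K^{(d)}\subset\bar K$. A finite extension of $K$ has **resolvent degree at most $d$** if it embeds in $K^{(d)}$.

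For a finite group $G$, the inequality $\operatorname{RD}_{\mathbb C}(G)\le d$ means that every $G$-torsor over every such $K$ splits over $K^{(d)}$. Equivalently:

> For every $d$-closed field $F$, every continuous homomorphism $\operatorname{Gal}(\bar F/F)\to G$ is trivial.

See [AS] and [R, §§4–10], which also treats other base fields. Put $\operatorname{RD}(m)=\operatorname{RD}_{\mathbb C}(S_m)$, with the convention $\operatorname{RD}(1)=1$.

A generically free complex $G$-variety $X$ is **$\operatorname{RD}^{\le d}$-versal** if the following holds. For every $G$-torsor $T$ over a field $K\supset\mathbb C$ and every nonempty $G$-stable open set $U\subset X$, there is an equivariant morphism $T_{K'}\to U$ for some finite extension $K'/K$ of resolvent degree at most $d$.

### The varieties

Let $G$ be a sporadic group other than $M_{11},M_{12},M_{23},M_{24}$. As in [GSW], embed $G$ in $\operatorname{PGL}(V)$ with $n=\dim V$ minimal. Then $G$ is the image of a finite perfect irreducible group $\tilde G\subset\operatorname{GL}(V)$. An *invariant* means a homogeneous $\tilde G$-invariant polynomial.

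If there is a nonzero quadratic invariant $q$, let $Y$ be the quadric $q=0$. It is smooth because $V$ is irreducible. Otherwise let $Y=\mathbb P(V)$. The table marks these cases Q and P.

The variety $X_G$ is cut out in $Y$ by $r$ invariants of the listed degrees. Let $D$ be the product of these degrees, and let $b=\dim Y-r$. The last column is explained and used only in §5.

| $G$ | $n$ | $Y$ | degrees | $D$ | $b$ | first terms of $\sum_{j>0}s_jz^j$ |
|---|---|---|---|---|---|---|
| $J_2$ | 6 | P | none | 1 | 5 | |
| $M_{22}$ | 10 | P | 4 | 4 | 8 | $z^4$ |
| $Suz$ | 12 | P | 12 | 12 | 10 | $z^{12}$ |
| $J_3$ | 18 | P | 6 | 6 | 16 | $z^6$ |
| $Ru$ | 28 | P | 4 | 4 | 26 | $z^4$ |
| $McL$ | 22 | Q | 5 | 5 | 19 | $z^5$ |
| $Co_3$ | 23 | Q | 6 | 6 | 20 | $z^6$ |
| $Co_2$ | 23 | Q | 8 | 8 | 20 | $z^8$ |
| $Co_1$ | 24 | Q | 12 | 12 | 21 | $z^{12}$ |
| $HS$ | 22 | Q | 4, 5 | 20 | 18 | $z^4+z^5$ |
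| $He$ | 51 | P | 3, 4 | 12 | 48 | $z^3+z^4$ |
| $Fi_{22}$ | 78 | Q | 6, 8 | 48 | 74 | $z^6+3z^8$ |
| $HN$ | 133 | Q | 6, 7 | 42 | 129 | $z^6+z^7$ |
| $Th$ | 248 | Q | 8, 8 | 64 | 244 | $3z^8$ |
| $J_1$ | 56 | Q | 3, 4, 4 | 48 | 51 | $z^3+7z^4$ |
| $O'N$ | 342 | P | 6, 6, 6 | 216 | 338 | $16z^6$ |
| $Fi_{24}'$ | 783 | P | 3, 6, 6 | 108 | 779 | $z^3+3z^6$ |
| $Fi_{23}$ | 782 | Q | 3, 4, 5, 5 | 300 | 776 | $z^3+z^4+2z^5$ |
| $J_4$ | 1333 | P | 4, 6, 6, 7 | 1008 | 1328 | $z^4+2z^6$ |
| $Ly$ | 2480 | P | 6, 6, 6, 6 | 1296 | 2475 | $23z^6$ |
| $B$ | 4371 | Q | 4, 6, 8, 8 | 1536 | 4365 | $z^4+z^6+4z^8$ |
| $M$ | 196883 | Q | 3, 4, 5, 6, 6, 6, 7 | 90720 | 196874 | |

In every row, $D\le b+2$ and $D\le n$.

For $M_{11},M_{12},M_{23},M_{24}$, the variety $X_G$ is cut out by $3,3,4,4$ equations in $\mathbb P^9,\mathbb P^{10},\mathbb P^{21},\mathbb P^{22}$ respectively. We put $b=6,7,17,18$. Thus $\dim X_G\ge b$ for all 26 groups.

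**Theorem.** *Let $G$ be a sporadic group and $k$ any field.*

1. *$\operatorname{RD}_k(G)\le\dim X_G$.*
2. *If $G$ is in the table, it preserves each irreducible component of $X_G$ and acts generically freely on it. Moreover, $X_G$ and each of its components are $\operatorname{RD}^{\le d}$-versal for $d=\operatorname{RD}(D)$.*
3. *$\operatorname{RD}_k(G)\le b$.*

Parts 1 and 2 are Theorem 4.7 of [GSW], and part 3 is its Corollary 4.9. For $Fi_{23}$, $B$ and $M$, that paper has $\operatorname{RD}(2D)$ in part 2, which follows from our statement.

### Previous work and what is new

The proof in [GSW] builds on Reichstein's bound for groups acting generically freely on a projective variety [R, §14]. Twisting, taking linear sections, and using linear spaces on a quadric come from there and from the classical literature. We use these ideas too.

The four remaining Mathieu bounds come from bounds on $\operatorname{RD}(m)$ due to Segre [Se] and Sutherland [Su]. They also follow from the recent theorem of Reichstein and Scavia [RS]. Gómez-Gonzáles [G] has improved seven of the numbers $b$, by two for the Monster and by one in the other cases, by adding Sylvester's obliteration algorithm to the framework of [GSW]. We do not reprove those improvements.

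The simplifications here are as follows.

* **The bounds do not pass through versality.** The fixed-point argument of Proposition 4 replaces the theory of generalized versality and special points in [GSW, §3]. It also removes the hypothesis of generic freeness.
* **No information about maximal subgroups is used.** The proof in [GSW] needs the minimal permutation degrees of 22 sporadic groups.
* **The bounds do not use the Merkurjev–Suslin theorem.** We need it only for part 2 for the single group $J_3$.
* **No bound on $\operatorname{RD}(m)$ is quoted.** The few that are needed are proved in Lemmas 1 and 5.

Two points in [GSW] require comment.

First, part 3 is deduced there by taking $\dim X_G=b$, without proof that the equations cut out the expected dimension. Section 5 proves part 3 without this equality. Parts 1 and 2 do not depend on that section.

Second, [GSW] defines versality for irreducible varieties, and infers that $X_G$ is irreducible because $G$ cannot permute its components nontrivially. This shows only that each component is $G$-stable. The same reasoning would apply to the reducible hypersurface defined by the product of the quadratic and quintic invariants of $McL$. Irreducibility does hold in the first nine rows (it is trivial for $J_2$, and otherwise follows from Lemma 7(a)). We do not prove it in the other thirteen. Part 2 is worded so as not to depend on it, and gives exactly the assertion of [GSW] whenever $X_G$ is irreducible.

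### Inputs

As in [GSW], we use Reichstein's theorem that $\operatorname{RD}_k(G)\le\operatorname{RD}_{\mathbb C}(G)$ for every finite group $G$ and every field $k$ [R, Theorems 1.2 and 1.3]. We therefore take $k=\mathbb C$.

The representations are those of the ATLAS [A]. The dimensions of their spaces of invariants are character-table data. We take them from [GSW, Appendix A] and have not recomputed them. No lemma or theorem of [GSW] is used.

## 2. Three lemmas

Throughout this section $F$ is $d$-closed and $\Gamma=\operatorname{Gal}(\bar F/F)$. Since $d\ge 1$, the field $F$ contains all roots of its elements.

Let $\mu$ be the least degree of a proper finite extension of $F$, with $\mu=\infty$ if there is none. Every continuous action of $\Gamma$ on fewer than $\mu$ points is trivial.

**Lemma 1.** *Let $E/F$ have finite degree $m>1$, and let $h\ge1$. If some nonzero $x\in E$ satisfies $\operatorname{Tr}(x^i)=0$ for $1\le i\le h$, then $m\ge d+h+2$. In particular, $\mu\ge d+3$.*

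*Proof.* Scale $x$ to have norm $1$. By Newton's identities, its characteristic polynomial has the form
$$Z^m+a_{h+1}Z^{m-h-1}+\dots+a_{m-1}Z\pm1 .$$
If $m-h-1\le d$, then $x\in F$ because $F$ is $d$-closed. This is impossible, since then $\operatorname{Tr}(x)=mx\ne0$. For the last assertion take $h=1$. ∎

Next let $Y\subset\mathbb P^{n-1}$ be the whole space or a smooth quadric hypersurface. When $Y$ is a quadric, we consider only closed sets $X\subset Y$ whose components have codimension less than $\frac12\dim Y$ in $Y$. This always holds in our applications, where the codimension is at most $7$ and the quadrics have dimension at least $20$.

If $X_i$ are the geometric irreducible components of $X$, with their reduced structure, put
$$\delta(X)=\frac1{\deg Y}\sum_i\deg X_i .$$
Bézout's inequality [F, Example 12.3.1] gives
$$\delta\big(Y\cap\{f_1=\dots=f_r=0\}\big)\le\prod_i\deg f_i ,$$
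whether or not the intersection has the expected dimension.

**Lemma 2** (cf. [R, Lemma 14.4]). *The set $X$ has at most $\delta(X)$ components. If $X$ and $Y$ are defined over $F$ and $\delta(X)<\mu$, then $X(F)$ is dense in $X_{\bar F}$.*

*Proof.* Let $A$ be $\operatorname{GL}_n$ or the special orthogonal group of the quadric, so that $A$ is connected and transitive on $Y$. Let $X_i$ have codimension $c$ in $Y$, and choose a $c$-plane $\Lambda\subset Y$.

A $c$-dimensional linear section of $Y$ has class $(\deg Y)[\Lambda]$; for a quadric this uses $2c<\dim Y$. Hence $X_i\cdot\Lambda=\delta(X_i)$. By Kleiman's transversality theorem [H, III.10.8], a general translate $\alpha\Lambda$, with $\alpha\in A$, meets $X_i$ in exactly $\delta(X_i)$ points and avoids any prescribed proper closed subset of $X_i$. In particular $\delta(X_i)$ is a positive integer, which proves the first assertion.

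Now assume the hypotheses of the second. There are fewer than $\mu$ components, so $\Gamma$ preserves each of them. Since every element of $F$ is a square, we can choose $\Lambda$ over $F$. We can also choose $\alpha\in A(F)$, because $A$ is $F$-rational (by the Cayley transform in the orthogonal case). Then $\Gamma$ permutes the fewer than $\mu$ points of $X_i\cap\alpha\Lambda$, so it fixes them. ∎

Return to a group $G$ in the table. Let $a$ be the order of the centre of $\tilde G$. Let $\iota$ be the largest divisor of $n$ all of whose prime factors divide $a$. Then $a=\iota=1$ except in these cases:

| $G$ | $J_2$ | $M_{22}$ | $Suz$ | $J_3$ | $Ru$ | $Co_1$ | $O'N$ | $Fi_{24}'$ |
|---|---|---|---|---|---|---|---|---|
| $a$ | 2 | 2 | 6 | 3 | 2 | 2 | 3 | 3 |
| $\iota$ | 2 | 2 | 12 | 9 | 4 | 8 | 9 | 27 |

Thus $\iota\le b+2$ always, and $\iota\le\max(D,2)$ except for $J_3$.

Fix a complex basis of $V$. The group $\Gamma$ acts on $\mathbb P(V)(\bar F)$ through the coordinates, and this action commutes with that of $G$. Given a continuous homomorphism $\rho:\Gamma\to G$, call $x\in\mathbb P(V)(\bar F)$ a **$\rho$-point** if
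$$\sigma(x)=\rho(\sigma)^{-1}x\qquad\text{for all }\sigma\in\Gamma .$$

**Lemma 3.** *Let $X\subset Y$ be a $G$-stable closed set defined over $\mathbb C$. If $\delta(X)<\mu$ and $\iota<\mu$, then the $\rho$-points of $X$ are dense in $X_{\bar F}$.*

*Proof.* Regard $\rho$ as a cocycle with values in $\operatorname{PGL}_n(\bar F)$. It defines a central simple $F$-algebra of degree $n$. The Brauer class of this algebra comes from the centre of $\tilde G$, so it is killed by $a$.

The index of a central simple algebra divides its degree, has the same prime factors as its period, and is the degree of a splitting field [GS, §4.5]. Here the index therefore divides $\iota$. Since $\iota<\mu$, it equals $1$.

So the cocycle is trivial: $\rho(\sigma)=P\,\sigma(P)^{-1}$ for some $P\in\operatorname{PGL}_n(\bar F)$. Then
$$\sigma(P^{-1}X)=P^{-1}\rho(\sigma)X=P^{-1}X,$$
so $P^{-1}X$ is defined over $F$. The same holds for $P^{-1}Y$. By Lemma 2 the $F$-points $y$ of $P^{-1}X$ are dense, and each $Py$ is a $\rho$-point. ∎

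## 3. Parts 1 and 2 for the groups in the table

**Proposition 4.** *Let $X\subset Y$ be a nonempty $G$-stable closed set. If $\dim X\le d$ and $\max(\delta(X),\iota)\le d+2$, then $\operatorname{RD}_{\mathbb C}(G)\le d$.*

*Proof.* Let $F$ be $d$-closed and let $\rho:\Gamma\to G$ be a continuous homomorphism. By Lemmas 1 and 3, the $\rho$-points of $X$ are dense.

Let $x$ be one of them, and let $L\subset\bar F$ be the field generated over $\mathbb C$ by the ratios of its coordinates. Then $\operatorname{trdeg}_{\mathbb C}L\le\dim X\le d$. The field $L$ is $\Gamma$-stable, because $\sigma(x)$ is obtained from $x$ by a complex matrix. So the minimal polynomial over $F$ of any element of $L$ has coefficients in $L\cap F$. Since $F$ is $d$-closed, it follows that $L\subset F$. Hence
$$x=\sigma(x)=\rho(\sigma)^{-1}x\qquad\text{for all }\sigma\in\Gamma .$$

By density, $\rho(\Gamma)$ lies in the kernel of the action of $G$ on $X$. This kernel is a proper normal subgroup, because $V$ is irreducible and so $G$ fixes no point of $\mathbb P(V)$. As $G$ is simple, $\rho$ is trivial. ∎

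**Proof of part 1.** Take $X=X_G$ and $d=\dim X_G\ge b$. We have $\delta(X_G)\le D\le b+2$ and $\iota\le b+2$, so Proposition 4 applies. ∎

**Proof of part 2.** First note that
$$G\text{ acts trivially on every set with at most }n\text{ elements.}\tag{$*$}$$
Otherwise the permutation representation would have a nontrivial summand of dimension less than $n$.

By Lemma 2, $X_G$ has at most $D\le n$ components, so $G$ preserves each of them. The action on a component is nontrivial, hence faithful. It is generically free, since an irreducible variety is not a finite union of proper closed subsets.

Let $T$ be a $G$-torsor over $K$, written with a left action, and choose $t_0\in T(\bar K)$. The formula $\sigma(t_0)=\rho(\sigma)^{-1}t_0$ defines a homomorphism $\rho:\operatorname{Gal}(\bar K/K)\to G$. Put $d=\operatorname{RD}(D)$ and $F=K^{(d)}$, and restrict $\rho$ to $\Gamma=\operatorname{Gal}(\bar K/F)$.

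Every continuous homomorphism $\Gamma\to S_D$ is trivial, so $\mu>D$. Also $\mu\ge4$ by Lemma 1. If $G\ne J_3$, it follows that $\iota<\mu$, and Lemma 3 shows that the $\rho$-points of $X_G$ are dense.

The same conclusion holds for $J_3$. In Lemma 3, the hypothesis on $\iota$ served only to kill a Brauer class, which is now $3$-torsion. By the Merkurjev–Suslin theorem [MS], such a class is a sum of classes of cyclic algebras of degree $3$. These split because $\mu>3$.

Now let $U$ be a nonempty $G$-stable open subset of $X_G$ or of one of its components. It contains a $\rho$-point $x$. The map $gt_0\mapsto gx$ commutes with $G$ and with $\Gamma$, so it defines an equivariant morphism $T_F\to U$. This morphism is defined over a finite subextension $K'/K$ of $K^{(d)}/K$, as required. ∎

## 4. The four remaining Mathieu groups

The following is the classical polar argument (cf. [Se], [Su]), applied to an extension of least degree.

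**Lemma 5.** *Let $F$ be $d$-closed. If $d\ge6$, then $\mu\ge d+6$. If $d\ge17$, then $\mu\ge d+7$.*

*Proof.* By Lemma 2, any $j$ forms over $F$ in more than $j$ variables have a nontrivial common zero over $F$, provided the product of their degrees is less than $\mu$.

We may assume $\mu<\infty$. Let $E/F$ have degree $\mu\ge d+3\ge9$, and consider the forms $\tau_i(x)=\operatorname{Tr}(x^i)$ on $E$. Since every element of $F$ is a square, $\tau_1$ and $\tau_2$ vanish on a subspace $N$ of dimension $\lfloor(\mu-1)/2\rfloor$. We apply Lemma 1 three times.

* The cubic $\tau_3$ has a zero $u\ne0$ in $N$. Hence $\mu\ge d+5\ge11$, and so $\dim N\ge5$.
* Let $v$ range over a complement of $\langle u\rangle$ in $N$. The vanishing of $\tau_3$ on $\langle u,v\rangle$ amounts to equations of degrees $1,2,3$ in at least four variables. Choose a solution $v\ne0$. Then $\tau_4$ has a nontrivial zero in $\langle u,v\rangle$, so $\mu\ge d+6$.
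* If $d\ge17$, we now have $\mu\ge23$ and $\dim N\ge11$. Let $w$ range over a complement of $\langle u,v\rangle$ in $N$. The vanishing of $\tau_3$ on $\langle u,v,w\rangle$ amounts to equations of degrees $1,1,1,2,2,3$ in at least nine variables. Choose a solution $w\ne0$. Since $4\cdot5<\mu$, the forms $\tau_4,\tau_5$ have a nontrivial common zero in $\langle u,v,w\rangle$. So $\mu\ge d+7$. ∎

For $(m,d)=(11,6),(12,7),(23,17),(24,18)$, the lemma gives $\mu>m$. Hence every continuous homomorphism $\Gamma\to M_m\subset S_m$ is trivial. This proves parts 1 and 3 for these four groups. The proof of parts 1 and 2 is now complete.

## 5. The numerical bounds

It remains to prove part 3 for the groups in the table. By Proposition 4, we need not determine $\dim X_G$. It suffices to find *some* nonempty $G$-stable closed set $W\subset Y$ of pure codimension $r$ with $\delta(W)\le b+2$.

Call a list of invariants **independent** if its members, together with $q$ when $Y$ is a quadric, are algebraically independent.

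**Lemma 6.** *If $f_1,\dots,f_r$ is an independent list, then $Y$ contains a nonempty $G$-stable closed set $W$ of pure codimension $r$ with $\delta(W)\le\prod\deg f_i$.*

*Proof.* These forms, together with $q$ if present, define a dominant map $V\to\mathbb C^t$, where $t$ is $r$ or $r+1$. A general fibre is $\tilde G$-stable and has pure dimension $n-t>0$. By Bézout's inequality, its degree is at most $\deg Y\cdot\prod\deg f_i$.

Let $W\subset\mathbb P(V)$ be the set of points at infinity of this fibre. It is a proper hyperplane section of the projective closure, so it has pure dimension $n-t-1$ and no larger degree. All $t$ forms vanish on $W$, so $W\subset Y$. ∎

Let $S$ be the homogeneous coordinate ring of $Y$. It is a unique factorization domain; for a smooth quadric in at least five variables, see [H, Exercise II.6.5].

Let $m_j$ and $s_j$ be the dimensions of the spaces of degree $j$ invariants in $\mathbb C[V]$ and in $S$. Taking invariants is exact, so $s_j=m_j$ in case P and $s_j=m_j-m_{j-2}$ in case Q. Note that $s_0=1$.

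**Lemma 7.**

*(a) Let $e$ be the least positive integer with $s_e\ne0$, and suppose $e\le n$. Then every nonzero invariant $f\in S$ of degree $e$ is prime. If $\ell>0$, $0\le j\le2$ and $s_\ell-s_{\ell-e}\ge j$, there is an independent list consisting of one invariant of degree $e$ and $j$ invariants of degree $\ell$.*

*(b) If $m_\ell>\binom{\ell+t-1}{t-1}$, then any $t$ algebraically independent invariants remain algebraically independent after adjoining a suitable invariant of degree $\ell$.*

*Proof.* We use the following remark. Suppose a homomorphism of $\mathbb C$-domains kills $g\ne0$ and sends $g_1,\dots,g_t$ to algebraically independent elements. Then $g,g_1,\dots,g_t$ are algebraically independent. Indeed, given a relation, cancel the largest possible power of $g$ and apply the homomorphism.

(a) The group $G$ permutes the at most $e$ prime factors of $f$, taken up to scalars. By $(*)$ it fixes each of them. Since $\tilde G$ is perfect, the factors are invariants. By the minimality of $e$, the element $f$ is prime.

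The domain $S/(f)$ has $s_\ell-s_{\ell-e}$ linearly independent invariants of degree $\ell$. Any one or two of them are algebraically independent, since a homogeneous relation in two variables splits into linear factors. Lift them and $f$ to invariants in $\mathbb C[V]$. Apply the remark to $S\to S/(f)$ and then, in case Q, to $\mathbb C[V]\to S$.

(b) Choose a point of $V$ at which the given invariants have linearly independent differentials. On a general $t$-dimensional linear subspace through this point, the differentials stay independent, so the invariants stay algebraically independent. The forms of degree $\ell$ on this subspace make up a space of dimension $\binom{\ell+t-1}{t-1}$. Hence some nonzero invariant of degree $\ell$ restricts to zero. Apply the remark to the restriction map. ∎

**The first seventeen rows.** For $J_2$ take $W=Y$. In the next sixteen rows, Lemma 7(a) and the last column of the table give an independent list with exactly the listed degrees. Lemma 6 then gives $W$ with $\delta(W)\le D\le b+2$.

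**The next four rows.** Here $r=4$. Lemma 7(a) supplies three invariants. Lemma 7(b) supplies a fourth, with $t=4$ in case Q and $t=3$ in case P.

| $G$ | degrees from (a) | inequality for (b) | product of the four degrees | $b$ |
|---|---|---|---|---|
| $Fi_{23}$ | 3, 5, 5 | $m_{10}=7961>286$ | 750 | 776 |
| $J_4$ | 4, 6, 6 | $m_9=521>55$ | 1296 | 1328 |
| $Ly$ | 6, 6, 6 | $m_8=697156>45$ | 1728 | 2475 |
| $B$ | 4, 8, 8 | $m_{13}=8164>560$ | 3328 | 4365 |

Each product is at most $b$, so Lemma 6 gives $W$.

**The Monster.** We use the Griess algebra $\mathcal G$, a real commutative nonassociative algebra with identity, of dimension $196884$. It has a positive definite form satisfying $(xy,w)=(x,yw)$. The Monster preserves the product and the form, and $V$ is the complexification of $1^\perp$. The algebra contains $48$ nonzero idempotents $\varepsilon_i$ with $\varepsilon_i\varepsilon_j=0$ for $i\ne j$ [MN]. We need only nine of them.

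On $\mathcal G\otimes\mathbb C$, put $x^1=x$ and $x^{j+1}=x\cdot x^j$, and define invariants $p_j(x)=(x^j,1)$. Then $V=\{p_1=0\}$, and $p_2$ restricts to $q$ up to a scalar. For $x=\sum_{i=1}^9x_i\varepsilon_i$ we have
$$p_j(x)=\sum_{i=1}^9(\varepsilon_i,\varepsilon_i)\,x_i^{\,j}.$$

Suppose $p_1(x)=\dots=p_9(x)=0$. Group together the equal nonzero values among the $x_i$. Each group has positive total weight, so Vandermonde's determinant shows that there are no such groups. Thus $x=0$.

The cone $p_1=\dots=p_9=0$ therefore meets a $9$-dimensional subspace only at the origin, so it has pure codimension $9$. Hence
$$W=Y\cap\{p_3=\dots=p_9=0\}$$
has pure codimension $7=r$ in $Y$. Finally,
$$\delta(W)\le3\cdot4\cdots9=181440\le196874=b .$$

This completes the proof of the Theorem. ∎
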